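\documentclass{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand\inv{^{-1}}
\newcommand\bb{{\mathbf b}}
\newcommand\bs{{\mathbf s}}
\newcommand\bt{{\mathbf t}}
\newcommand\bu{{\mathbf u}}
\newcommand\bw{{\mathbf w}}
\newcommand\bx{{\mathbf x}}
\newcommand\bS{{\mathbf S}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\CO{{\mathcal O}}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\Sym{Sym}

\begin{document}
\title{Virtual retractions of Artin groups and stability in permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Artin groups are stable in permutations, with no hypothesis
on the Coxeter matrix: they are the free products of free abelian groups. The
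answer is the same for the two flexible versions of stability. The proof uses a
finite-state construction of homomorphisms from finite index subgroups of Artin
groups, which shows that every other Artin group virtually retracts onto
$F_2\times\BZ$.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a finite set and let $(m_{s,t})_{s,t\in S}$ be a Coxeter matrix, so
that $m_{s,s}=1$ and $m_{s,t}=m_{t,s}\in\{2,3,\ldots,\infty\}$ for $s\ne t$.
We write $\Pi(a,b;m)$ for the alternating product $aba\cdots$ with $m$
factors. The Artin group of the matrix is generated by a copy $\bS$ of $S$ and
has the presentation
$$B=\bigl\langle\,\bS\mid \Pi(\bs,\bt;m_{s,t})=\Pi(\bt,\bs;m_{s,t})
\text{ for } s\ne t \text{ and } m_{s,t}<\infty\,\bigr\rangle.$$
Killing the squares of the generators gives the Coxeter group $W$, generated
by $S$, and a projection $\pr:B\to W$. For $I\subseteq S$, the standard
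parabolic subgroups $B_I$ and $W_I$ are the subgroups generated by the
generators indexed by $I$. We let $\ell:B\to\BZ$ be the exponent sum and $F_2$
be the free group of rank two.

Suppose that some permutations of a finite set satisfy the defining relations
of $B$ at almost all points. Are they close to permutations which satisfy these
relations exactly? This is the stability problem for $B$. We recall its precise
form, following \cite{GR,AP,BL,Ioana}. For two maps $\sigma,\tau$ defined on a
finite set $X$, let $d_H(\sigma,\tau)$ be the proportion of points of $X$ where
they differ. An asymptotic homomorphism of a countable group $\Gamma$ is a
sequence of maps $\sigma_n:\Gamma\to\Sym(X_n)$, with $X_n$ finite, such that
$d_H(\sigma_n(gh),\sigma_n(g)\sigma_n(h))\to0$ for all $g,h\in\Gamma$. The
group $\Gamma$ is \emph{very flexibly stable} if for each asymptotic
homomorphism there are finite sets $Y_n\supseteq X_n$ and homomorphisms
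$\tau_n:\Gamma\to\Sym(Y_n)$ such that
$$d_H\bigl(\sigma_n(g),\tau_n(g)|_{X_n}\bigr)\to0
\qquad\text{for all }g\in\Gamma.$$
It is \emph{flexibly stable} if one can always achieve $|Y_n|/|X_n|\to1$, and
\emph{stable} if one can always take $Y_n=X_n$.

Arzhantseva and P\u aunescu \cite{AP} proved that finitely generated abelian
groups are stable, which settles the case where all generators commute. In the
other direction, Ioana \cite[Corollary B]{Ioana} proved that neither
$F_2\times\BZ$ nor the braid groups on at least three strands are very flexibly
stable. He also showed that very flexible stability is inherited by subgroups
of finite index, and it is plainly inherited by retracts. His result thus
applies to every group in which $F_2\times\BZ$ is a \emph{virtual retract},
that is, a retract of a subgroup of finite index.

For two families of Artin groups suitable retractions are readily available.
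If the finite entries $m_{s,t}$, $s\ne t$, are all even, then killing the
generators outside $I$ retracts $B$ onto $B_I$; see \cite{CCF} for other Artin
groups with such retractions. If $W$ is finite, one can use the retraction of
Godelle and Paris \cite{GP}, further studied in \cite{CP,BP,Godelle,DGM}. This
map $B\to B_I$ exists for every Artin group. It is not a homomorphism in
general, but its restriction to $\pr\inv(W_I)$ is one. For a general Artin
group the first method is prevented by the odd entries of the matrix, and the
second by the fact that $\pr\inv(W_I)$ has infinite index. To our knowledge the
stability problem was open in this generality. We solve it as follows.

\begin{proposition}\label{main}
For an Artin group $B$ the following are equivalent.
\begin{enumerate}
\item $B$ is stable.
\item $B$ is flexibly stable.
\item $B$ is very flexibly stable.
\item $B$ has no subgroup isomorphic to $F_2\times\BZ$.
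\item $B$ is a free product of free abelian groups.
\item There is a partition of $S$ such that, for $s\ne t$, we have $m_{s,t}=2$
if $s$ and $t$ lie in the same part and $m_{s,t}=\infty$ otherwise.
\end{enumerate}
\end{proposition}

In particular a single braid relation of length at least $3$ rules out
stability, whatever the other entries of the matrix. The situation is
different for unitary matrices with the Hilbert--Schmidt norm, for which Spaas
\cite{Spaas} has proved the stability of all right-angled Artin groups on
chordal graphs.

The group-theoretic content of Proposition~\ref{main} is the next statement.

\begin{proposition}[Proposition~\ref{F2xZ}]\label{introF2xZ}
If condition (6) fails, then every subgroup of finite index in $B$ has a
virtual retract isomorphic to $F_2\times\BZ$.
\end{proposition}

Along the way we find that some parabolic subgroups are virtual retracts
regardless of the Artin group which contains them.

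\begin{proposition}[Proposition~\ref{parabolic}]\label{introparabolic}
The subgroup $B_I$ is a virtual retract of $B$ when $I=\{s,t\}$ and $m_{s,t}$
is a prime power or $\infty$, and when $I$ is of type $A_3$.
\end{proposition}

We do not know whether every parabolic subgroup is a virtual retract, and this
is not needed for Proposition~\ref{main}.

Section~\ref{words} attaches an action of words on $\bS^{\pm1}$ to a set of
involutions in a finite quotient of $W$, and shows that this action respects
the braid relations. Section~\ref{braids} derives homomorphisms defined on
finite index subgroups of $B$ and proves Proposition~\ref{introparabolic}.
Proposition~\ref{introF2xZ} is proved in Section~\ref{product} and
Proposition~\ref{main} in Section~\ref{stability}.

\section{Markings and words}\label{words}

We call a finite quotient $Q$ of $W$ \emph{admissible} if every finite standard
parabolic subgroup of $W$ injects in $Q$. We keep the same notation for an
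element of $W$ and for its image in $Q$. Thus, if $s\neq t$ and
$m_{s,t}<\infty$, the element $st$ has order exactly $m_{s,t}$ in an admissible
quotient.

\begin{lemma}\label{quotient}
Admissible quotients exist. Given $s,t\in S$ with $m_{s,t}=\infty$, there is
one in which the order of $st$ is an odd prime larger than all finite entries
of the Coxeter matrix.
\end{lemma}
\begin{proof}
For $u,v\in S$ put $a_{u,v}=2\cos(\pi/m_{u,v})$, with $a_{u,v}=2$ when
$m_{u,v}=\infty$. These algebraic integers generate a ring $\CO$ which is a
free $\BZ$-module of finite rank. The formula
$u(\alpha_v)=\alpha_v+a_{u,v}\alpha_u$ defines a faithful action of $W$ on the
free $\CO$-module with basis $(\alpha_v)_{v\in S}$, see
\cite[Chapter V, \S4]{Bbk}. For a prime $p$ let $Q_p$ be the finite quotient of
$W$ obtained by reducing modulo $p$. A given non-trivial element of $W$
survives in $Q_p$ for all large $p$. The union of the finite standard parabolic
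subgroups is finite, so $Q_p$ is admissible for all large $p$.

Assume $m_{s,t}=\infty$ and put $\delta=\alpha_s+\alpha_t$. The image of $st-1$
lies in $\CO\alpha_s+\CO\alpha_t$, and we have $(st-1)\alpha_t=-2\delta$ and
$(st-1)\delta=0$. Hence $(st-1)^3=0$. For $p$ odd it follows that $(st)^p=1$
and $st\neq1$ in $Q_p$.
\end{proof}

\begin{definition}[Marking]\label{marking}
Let $Q$ be an admissible quotient of $W$ and let $G$ be any group. A marking of
$Q$ with values in $G$ consists of a set $R\subseteq Q$ of involutions and a
map $c:R\to G$ such that:
\begin{enumerate}
\item $rr'r\in R$ for all $r,r'\in R$;
\item if $r,r'\in R$ are distinct and the order $d$ of $rr'$ divides some
finite entry of the Coxeter matrix, then
$\Pi(c(r),c(r');d)=\Pi(c(r'),c(r);d)$.
\end{enumerate}
\end{definition}

We fix a marking until the end of the section. For $s\in S$,
$\varepsilon=\pm1$ and $(g,q)\in G\times Q$ we set
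\begin{equation}\label{action}
(g,q)\cdot\bs^\varepsilon=
\begin{cases}
\bigl(g\,c(qsq\inv)^\varepsilon,\ q\bigr)&\text{if }qsq\inv\in R,\\
(g,\ qs)&\text{if }qsq\inv\notin R.
\end{cases}
\end{equation}
The element $qsq\inv$ is unchanged when $q$ is replaced by $qs$, so the maps
attached to $\bs$ and $\bs\inv$ are mutually inverse. We therefore have a right
action of the free group on $\bS$. It commutes with left multiplication by $G$
on the first coordinate.

\begin{remark}
Formula~\eqref{action} is an adaptation of the letter-by-letter description of
the retraction $B\to B_I$ of \cite{BP}, in the form given in
\cite[Definition 2.2 and Lemma 2.4]{DGM}. That description corresponds to
taking $W$ for $Q$ and the reflections of $W_I$ for $R$, and starting from
$q=1$. Then $q$ stays minimal in its coset $W_Iq$, and $c$ is only ever
evaluated on $I$. In a finite quotient other elements of $R$ may occur, and
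condition (2) of Definition~\ref{marking} deals with them.
\end{remark}

Let $s,t\in S$ be distinct with $m=m_{s,t}<\infty$. For $j\in\BZ$ put $x_j=s$
if $j$ is odd and $x_j=t$ if $j$ is even. Define $w_j,r_j\in Q$, for all
$j\in\BZ$, by
\begin{equation}\label{dihedral notation}
w_0=1,\qquad w_j=w_{j-1}x_j,\qquad
r_j=w_{j-1}x_jw_{j-1}\inv=w_jx_jw_j\inv.
\end{equation}
For $j\ge0$ we have $w_j=\Pi(s,t;j)$ and $w_{-j}=\Pi(t,s;j)$. From $r_0=t$ and
$r_{j+1}r_j=w_{j+1}w_{j-1}\inv=st$ we obtain
\begin{equation}\label{reflections}
r_j=(st)^jt,\qquad r_ir_j=(st)^{i-j},\qquad r_ir_jr_i=r_{2i-j}.
\end{equation}
In particular $r_i=r_j$ if and only if $i\equiv j\pmod m$.

\begin{lemma}\label{progression}
For $q\in Q$, the set $J=\{j\in\BZ\mid qr_jq\inv\in R\}$ is either empty or a
coset of $k\BZ$, where $k$ is a positive divisor of $m$.
\end{lemma}
\begin{proof}
We have $J+m=J$. By Definition~\ref{marking}(1) and \eqref{reflections}, if
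$i,j\in J$ then $2i-j\in J$. Assume that $J$ is not empty and choose two
elements $i<i+k$ of $J$ with $k$ as small as possible. Applying the above rule
repeatedly gives $i+k\BZ\subseteq J$, and equality holds by the minimality of
$k$. As $i+m\in J$, the integer $k$ divides~$m$.
\end{proof}

\begin{proposition}\label{braid relation}
The words $\Pi(\bs,\bt;m)$ and $\Pi(\bt,\bs;m)$ act in the same way on
$G\times Q$.
\end{proposition}
\begin{proof}
Fix $q\in Q$, let $J$ be as in Lemma~\ref{progression}, and put
$c_j=c(qr_jq\inv)$ for $j\in J$. By \eqref{action} and
\eqref{dihedral notation} we have, for $g\in G$ and $j\in\BZ$,
\begin{equation}\label{moves}
\begin{aligned}
(g,qw_j)\cdot\bx_{j+1}&=
\begin{cases}(g,qw_{j+1})&\text{if }j+1\notin J,\\
(gc_{j+1},qw_j)&\text{if }j+1\in J,\end{cases}\\
(g,qw_j)\cdot\bx_j&=
\begin{cases}(g,qw_{j-1})&\text{if }j\notin J,\\
(gc_j,qw_j)&\text{if }j\in J.\end{cases}
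\end{aligned}
\end{equation}
If $J$ is empty, the two words send $(g,q)$ to $(g,qw_m)$ and $(g,qw_{-m})$
respectively, and these are equal by the braid relation in $Q$.

Otherwise write $J=i+k\BZ$ with $i\le0<i+k$ and $m=dk$. We follow the integer
$j$ in \eqref{moves}, which we call the position, while an alternating word in
$\bs$ and $\bt$ is read. We say that the direction is upward if the next letter
is $\bx_{j+1}$ and downward if it is $\bx_j$. Since the letters alternate, a
step which changes the position preserves the direction, and a step which does
not change the position reverses the direction.

Start from a position $j$ with $i\le j\le i+k-1$ and read $k$ letters. If the
direction is upward, there are $i+k-1-j$ steps up, then one step which
multiplies the first coordinate on the right by $c_{i+k}$, then $j-i$ steps
down. If it is downward, there are $j-i$ steps down, then one step which
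multiplies the first coordinate on the right by $c_i$, then $i+k-1-j$ steps up.
In both cases the direction has been reversed and the new position is
$2i+k-1-j$, which again lies between $i$ and $i+k-1$.

The two words of the statement both start from position $0$, the first upward
and the second downward, and each consists of $d$ blocks of $k$ letters. They
therefore end at the same position, and they multiply the first coordinate by
$\Pi(c_{i+k},c_i;d)$ and $\Pi(c_i,c_{i+k};d)$ respectively. If $d=1$, then
$r_{i+k}=r_i$ and $c_{i+k}=c_i$. If $d>1$, then $qr_{i+k}q\inv$ and $qr_iq\inv$
are distinct elements of $R$ whose product is conjugate to $(st)^k$. This
product has order $d$, which divides $m$, and we conclude by
Definition~\ref{marking}(2).
\end{proof}

\section{Homomorphisms on subgroups of finite index}\label{braids}

\begin{proposition}\label{phi}
Given a marking of $Q$ with values in $G$, formula~\eqref{action} defines a
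right action of $B$ on $G\times Q$. The set
$$B_0=\{\bb\in B\mid (1,1)\cdot\bb\in G\times\{1\}\}$$
is a subgroup of index at most $|Q|$, and the map $\varphi:B_0\to G$ defined by
$(1,1)\cdot\bb=(\varphi(\bb),1)$ is a homomorphism. If $s\in S$ has its image
in $R$, then $\bs\in B_0$ and $\varphi(\bs)=c(s)$.
\end{proposition}
\begin{proof}
The action factors through $B$ by Proposition~\ref{braid relation}. Since it
commutes with left multiplication by $G$, it induces an action of $B$ on the
finite set $Q$, for which $B_0$ is the stabiliser of $1$. For
$\bb,\bb'\in B_0$ the same commutation gives
$$(1,1)\cdot\bb\bb'=(\varphi(\bb),1)\cdot\bb'=(\varphi(\bb)\varphi(\bb'),1).$$
The last assertion is read off from \eqref{action}.
\end{proof}

We now construct markings inside dihedral subgroups.

\begin{lemma}\label{dihedral}
Let $I=\{s,t\}$ with $2\le m_{s,t}<\infty$, and let $d>1$ be a prime power
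dividing $m_{s,t}$. Put
$$G_d=\langle\,y,y'\mid\Pi(y,y';d)=\Pi(y',y;d)\,\rangle.$$
There are a subgroup $B_0$ of finite index in $B$ and a homomorphism
$\varphi:B_0\to G_d$ such that $\varphi(B_0\cap B_I)=G_d$. If $d=m_{s,t}$, we
may moreover assume that $\bs,\bt\in B_0$, with $\varphi(\bs)=y$ and
$\varphi(\bt)=y'$.
\end{lemma}
\begin{proof}
Let $p$ be the prime dividing $d$ and put $k=m_{s,t}/d$. Choose an admissible
quotient $Q$ and use the notation \eqref{dihedral notation}. Set
$$R=\{r_{jk}\mid j\in\BZ\},\qquad
c(r_{jk})=\begin{cases}y'&\text{if $p$ divides $j$,}\\
y&\text{otherwise.}\end{cases}$$
The element $r_{jk}$ determines $j$ modulo $d$, hence modulo $p$, so $c$ is
well defined. Condition (1) of Definition~\ref{marking} follows from
\eqref{reflections}. Condition (2) is trivially satisfied by two elements on
which $c$ takes the same value. If $c(r_{jk})\ne c(r_{j'k})$, then $p$ does not
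divide $j-j'$. As $d$ is a power of $p$, the product
$r_{jk}r_{j'k}=(st)^{k(j-j')}$ then has order exactly $d$, and condition (2) is
the defining relation of $G_d$. We thus have a marking. Let $B_0$ and $\varphi$
be given by Proposition~\ref{phi}.

Since $t=r_0$, we have $\bt\in B_0$ and $\varphi(\bt)=y'$. Let
$\bw=\bx_1\cdots\bx_{k-1}\in B_I$. For $q=1$ the set $J$ of
Lemma~\ref{progression} is $k\BZ$, so \eqref{moves} gives, for all $g\in G_d$,
$$(g,1)\cdot\bw=(g,w_{k-1}),\qquad (g,w_{k-1})\cdot\bx_k=(gy,w_{k-1}).$$
Hence $\bw\bx_k\bw\inv$ belongs to $B_0\cap B_I$ and is sent to $y$ by
$\varphi$. When $d=m_{s,t}$ we have $k=1$ and this element is $\bs$.
\end{proof}

\begin{proposition}\label{parabolic}
The subgroup $B_I$ is a virtual retract of $B$ in each of the following cases:
\begin{enumerate}
\item $I=\{s,t\}$ and $m_{s,t}$ is a prime power;
\item $I=\{s,t\}$ and $m_{s,t}=\infty$;
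\item $I$ is of type $A_3$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), apply Lemma~\ref{dihedral} with $d=m_{s,t}$ and compose $\varphi$ with
the homomorphism $G_d\to B_I$ which sends $y$ to $\bs$ and $y'$ to $\bt$.

In the other two cases it is enough, by the last assertion of
Proposition~\ref{phi}, to find a marking with values in $B_I$ such that
$u\in R$ and $c(u)=\bu$ for all $u\in I$.

For (2), take $Q$ as in the second assertion of Lemma~\ref{quotient} and let
$R=\{(st)^jt\mid j\in\BZ\}$. This set satisfies Definition~\ref{marking}(1).
The order of a product of two distinct elements of $R$ is a prime which divides
no finite entry of the matrix. So any map $c:R\to B_I$ with $c(s)=\bs$ and
$c(t)=\bt$ gives a marking.

For (3), take any admissible $Q$, identify $W_I\subseteq Q$ with
$\mathfrak S_4$, and let $R$ be the set of transpositions. Draw the complete
graph on the points $1,2,3,4$ of the real axis without crossings: the edges
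$12$, $23$, $34$ are segments, the edges $13$ and $14$ are half-circles above
the axis, and the edge $24$ is a half-circle below it. Let $c(i\,j)$ be the
image in $B_I$ of the positive half twist along the edge $ij$ in the braid
group on four strands. Two disjoint transpositions have a product of order $2$,
and the corresponding half twists commute. Any other two distinct
transpositions have a product of order $3$. Their edges meet in exactly one
endpoint, so the half twists satisfy the braid relation of length $3$. This
marking has the required property.
\end{proof}

\section{Retraction onto $F_2\times\BZ$}\label{product}

Lemma~\ref{dihedral} need not give a retraction onto $B_I$. The following lemma
shows that what it does give is enough for our purpose.

\begin{lemma}\label{criterion}
Let $H$ be a group and let $\psi:H\to F$ and $\ell:H\to\BZ$ be homomorphisms,
where $F$ has a non-abelian free subgroup of finite index. Assume that there
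are an element $z\in H$ with $\ell(z)\ne0$ and a subgroup $C\subseteq H$
centralising $z$ such that $\psi(C)=F$. Then every subgroup $H'$ of finite
index in $H$ has a virtual retract isomorphic to $F_2\times\BZ$.
\end{lemma}
\begin{proof}
The group $\psi(C\cap H')$ has finite index in $F$, so it contains a
non-abelian free group $F'$ of finite index in $F$. The subgroup
$H''=H'\cap\psi\inv(F')$ has finite index in $H$, and $\psi(C\cap H'')=F'$.
Replace $H$ by $H''$, $C$ by $C\cap H''$ and $z$ by a positive power lying in
$H''$, and compose $\psi$ with a surjection $F'\to F_2$. We are reduced to the
case where $H'=H$ and $F=F_2$.

Since $F_2$ is free, there is a homomorphism $\iota:F_2\to C$ such that
$\psi\circ\iota$ is the identity. The element $\psi(z)$ centralises
$\psi(C)=F_2$, so it is trivial. The homomorphism
$\lambda=\ell-\ell\circ\iota\circ\psi$ from $H$ to $\BZ$ therefore vanishes on
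$\iota(F_2)$ and takes the value $N=\ell(z)\neq0$ at $z$. The subgroup
$H_1=\lambda\inv(N\BZ)$ has finite index in $H$ and contains $\iota(F_2)$ and
$z$. The maps
$$\begin{aligned}
F_2\times\BZ&\to H_1,&(f,n)&\mapsto\iota(f)z^n,\\
H_1&\to F_2\times\BZ,&h&\mapsto(\psi(h),\lambda(h)/N)
\end{aligned}$$
are homomorphisms, the first because $C$ centralises $z$. The first followed by
the second is the identity of $F_2\times\BZ$, whence the lemma.
\end{proof}

\begin{proposition}\label{F2xZ}
Assume that condition (6) of Proposition~\ref{main} fails. Then every subgroup
of finite index in $B$ has a virtual retract isomorphic to $F_2\times\BZ$.
\end{proposition}
\begin{proof}
Assume first that $3\le m_{s,t}<\infty$ for some $s,t\in S$, and put
$I=\{s,t\}$. The integer $m_{s,t}$ has a divisor $d$ which is an odd prime or
is equal to $4$. Let $\varphi:B_0\to G_d$ be given by Lemma~\ref{dihedral}.

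If $d$ is odd, let $F=\langle a,b\mid a^2=b^d=1\rangle$. The assignment
$y\mapsto b^{(1-d)/2}a$, $y'\mapsto ab^{(d+1)/2}$ sends $yy'$ to $b$ and sends
both sides of the relation of $G_d$ to $a$. If $d=4$, let
$F=\langle a,b\mid b^2=1\rangle$. The assignment $y\mapsto a$,
$y'\mapsto a\inv b$ sends both sides of the relation to $1$. In either case we
get a surjection $G_d\to F$, where $F$, which is $\BZ/2\BZ*\BZ/d\BZ$ or
$\BZ*\BZ/2\BZ$, has a non-abelian free subgroup of finite index.

Let $\psi:B_0\to F$ be the composite of $\varphi$ with this surjection. The
subgroup $C=B_0\cap B_I$ satisfies $\psi(C)=F$. The element
$(\bs\bt)^{m_{s,t}}$ is central in $B_I$. Let $z$ be a positive power of it
which lies in $B_0$. Then $C$ centralises $z$ and the exponent sum $\ell(z)$ is
positive. Given a subgroup $B'$ of finite index in $B$, we conclude by
Lemma~\ref{criterion} with $H=B_0$ and $H'=B_0\cap B'$.

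Assume now that $m_{s,t}\in\{2,\infty\}$ for all $s\ne t$. The relation
``$m_{s,t}<\infty$'' on $S$ is reflexive and symmetric. It is not transitive,
since otherwise its classes would satisfy condition (6). So there are distinct
$s,t,u\in S$ with $m_{s,u}=m_{t,u}=2$ and $m_{s,t}=\infty$. Sending $\bs,\bt$
to a basis of $F_2$ and all other generators to $1$ defines a homomorphism
$\psi:B\to F_2$. We apply Lemma~\ref{criterion} with $H=B$, $C=B_{\{s,t\}}$ and
$z=\bu$.
\end{proof}

\section{Stability in permutations}\label{stability}

We use the following three known results.

\begin{proposition}\label{known}\phantom{a}
\begin{enumerate}
\item (\cite{AP}) Finitely generated abelian groups are stable.
\item (\cite[Corollary B(1)]{Ioana}) The group $F_2\times\BZ$ is not very
flexibly stable.
\item (\cite[Section 3]{Ioana}) A subgroup of finite index in a very flexibly
stable countable group is very flexibly stable.
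\end{enumerate}
\end{proposition}

The next lemma is standard, and we include its short proof.

\begin{lemma}\label{permanence}\phantom{a}
\begin{enumerate}
\item A retract of a very flexibly stable group is very flexibly stable.
\item A free product of finitely many stable groups is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho:\Gamma\to\Lambda$ be a retraction and $(\sigma_n)$ an asymptotic
homomorphism of $\Lambda$. Then $(\sigma_n\circ\rho)$ is an asymptotic
homomorphism of $\Gamma$ which extends $(\sigma_n)$. Homomorphisms of $\Gamma$
which approximate it restrict to homomorphisms of $\Lambda$ which approximate
$(\sigma_n)$. This gives (1).

For (2), let $\sigma_n:\Gamma\to\Sym(X_n)$ be an asymptotic homomorphism of the
free product. Its restriction to each factor is approximated by homomorphisms
to $\Sym(X_n)$, and together these define homomorphisms
$\tau_n:\Gamma\to\Sym(X_n)$. As $d_H$ is bi-invariant on $\Sym(X_n)$, the set
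of $g\in\Gamma$ such that $d_H(\sigma_n(g),\tau_n(g))\to0$ is closed under
products. It contains the factors, so it is all of $\Gamma$.
\end{proof}

\begin{corollary}\label{commensurable}
Assume that condition (6) of Proposition~\ref{main} fails. Then no group
abstractly commensurable with $B$ is very flexibly stable.
\end{corollary}
\begin{proof}
By Proposition~\ref{F2xZ}, such a group has a subgroup of finite index which
retracts onto a copy of $F_2\times\BZ$. If the group were very flexibly stable,
then so would be $F_2\times\BZ$, by Proposition~\ref{known}(3) and
Lemma~\ref{permanence}(1). This contradicts Proposition~\ref{known}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
The presentation of $B$ shows that (6) implies (5). If (5) holds, then, $B$
being finitely generated, there are finitely many non-trivial factors and each
is finitely generated. So (1) holds by Proposition~\ref{known}(1) and
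Lemma~\ref{permanence}(2). The implications
(1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate from the definitions, and (3)
implies (6) by Corollary~\ref{commensurable}.

It remains to treat (4). It implies (6) by Proposition~\ref{F2xZ}. Conversely,
in a free product the centraliser of a non-trivial element is either infinite
cyclic or conjugate into a factor. Under (5) all these centralisers are
therefore abelian, so $B$ cannot contain $F_2\times\BZ$.
\end{proof}

\end{document}
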